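# A forest lemma for the Brown–Erdős–Sós problem: short proofs that π(9) = 1/5 and π(8) = 3/16

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_k(n)$ be the largest number of triples on $n$ vertices such that no $k$ of them span at most $k+2$ vertices, and let $\pi(k)=\lim f_k(n)/n^2$. We give a short, computer-free proof that $\pi(9)=1/5$. The upper bound, valid for all $k$, follows by counting the edges of a forest. One further double count gives $\pi(8)\le 3/16$. This improves the computer-assisted bound $5053/26544$ and proves a conjecture of Pikhurko and Sun.

## 1. Introduction

Brown, Erdős and Sós [2] observed that $\pi(2)=1/6$ and conjectured that $\pi(k)$ exists for every $k\ge2$. Delcourt and Postle [4] proved the conjecture. The values for $3\le k\le 7$ are $\pi(3)=1/5$ (Glock [5]), $\pi(4)=7/36$ (Glock, Joos, Kim, Kühn, Lichev and Pikhurko [6]), and $\pi(5)=\pi(7)=1/5$, $\pi(6)=61/330$ (Glock, Kim, Lichev, Pikhurko and Sun [7]). Pikhurko and Sun [8] proved $\pi(8)\ge3/16$ and conjectured equality.

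Recently Chao, Huang and Liu [3] determined $\pi(k)$ for every odd $k$, as part of a result for all uniformities. Their results also give $\pi(8)\le1/5$. Independently, Bodnár, Pikhurko, Sun, Wang and Zeng [1] proved
$$\pi(9)=\frac15\qquad\text{and}\qquad \pi(8)\le\frac{5053}{26544}=0.19036\ldots$$
Their upper bounds come from linear programs over computer-generated lists of 9224 and 5683 hypergraphs, respectively.

We reprove the first result and sharpen the second.

**Theorem A.** *We have $\pi(k)\le 1/5$ for every $k\ge2$, and $\pi(9)=1/5$.*

**Theorem B.** *We have $\pi(8)\le3/16=0.1875$. Hence, by [8], $\pi(8)=3/16$.*

**What is new.** Theorem B is a new result. In Theorem A the contribution is the proof.

- The upper bound rests on one fact: a natural incidence graph has no cycles (Lemma 3). It needs no merging rules, weights, classification of clusters or computation.
- The lower bound keeps the idea of [1] of using blocks of diamonds with common tips. We replace the finite field construction by halves of words, and the computed table of cases by one identity.

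**What is borrowed.** The only result used without proof in Theorem A is the general packing theorem of [6], stated in Section 4. The lower bounds in [1] and [3] also use it. Both of our upper bounds are proved from scratch. Lemma 1 is the reduction of [4]. Components, claimed pairs, the counts in Lemma 2 and the idea of growing configurations in small steps come from [6, 7]. I know the results of [3] only through their description in [1], so I cannot exclude an overlap between Section 3 and the arguments there.

## 2. Sparse 3-graphs

We identify a 3-graph with its set of edges. For a set $S$ of edges, let $V(S)$ be their union and let $v(S)=|V(S)|$. We say that $S$ *spans* a pair $p$ if $p\subseteq V(S)$. A nonempty set $S$ is *tight* if $v(S)\le|S|+2$.

A 3-graph is *$k$-free* if it has no tight set of exactly $k$ edges. It is *$k$-sparse* if, in addition, $v(S)\ge|S|+2$ whenever $1\le|S|\le k$. The following gluing fact is immediate from the definitions.

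> **(G)** If two edge-disjoint tight sets have at least two common vertices, then their union is tight. If, moreover, they lie in a $k$-sparse 3-graph and have at most $k$ edges in total, then they have exactly two common vertices.

**Lemma 1** (Delcourt and Postle). *Let $\alpha\ge1/6$. Suppose that, for all $n$, every $k$-sparse 3-graph on $n$ vertices has at most $\alpha n^2$ edges. Then $f_k(n)\le\alpha n^2+O(1)$.*

*Proof.* Let $G$ be an $n$-vertex 3-graph that is $k$-free but not $k$-sparse. Choose a largest $S\subseteq G$ with $1\le|S|\le k$ and $v(S)\le|S|+1$, and put $U=V(S)$. Then $|S|<k$ and $|U|\ge4$.

By maximality, every edge outside $S$ has at most one vertex in $U$. From each edge with exactly one vertex in $U$, delete that vertex. This gives a multigraph $L$ outside $U$.

A connected subgraph of $L$ with $k-|S|$ edges would give, together with $S$, a tight set of $k$ edges. So each component of $L$ has fewer than $k-|S|$ edges. Each component is then a tree, since otherwise its triples could be added to $S$. Thus at most $n+k$ edges of $G$ meet $U$.

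Deleting four vertices of $U$ shows that
$$f_k(n)\le\max\{\alpha n^2,\ f_k(n-4)+n+k\}.$$
Since $\alpha n^2-\alpha(n-4)^2\ge n+k$ for large $n$, the lemma follows by induction. ∎

## 3. The forest lemma and the upper bound 1/5

Let $G$ be a $k$-sparse 3-graph with $n$ vertices and $m$ edges.

Two edges are *adjacent* if they share two vertices. The *components* of $G$ are the connected classes of edges under adjacency. Adjacent edges $abx,aby$ form a *diamond*, whose *tips* are the pair $xy$. A *piece* is a single edge or a diamond. Pieces are tight.

A set of edges *covers* the pairs contained in its edges. It *claims* the pairs spanned by its pieces, that is, the pairs it covers and the tips of its diamonds.

A component can be *grown* from any of its pieces by adding the remaining edges one at a time, each adjacent to an earlier edge. By (G), all sets obtained along the way are tight.

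**Lemma 2.** *A component with $\ell$ edges has $\ell<k$, covers exactly $2\ell+1$ pairs, and claims at least $3\ell$ pairs.*

*Proof.* Grow the component from one edge. This gives tight sets of all sizes $1,\dots,\ell$, so $\ell<k$. By (G), each added edge has the form $abx$, where $x$ is a new vertex and $aby$ is an earlier edge. Adding it covers exactly two new pairs $ax,bx$ and claims at least three new pairs $ax,bx,xy$. ∎

Let $B$ be the bipartite graph whose nodes are the components of $G$ and the pairs claimed by $G$, with each component joined to the pairs it claims.

**Lemma 3** (forest lemma). *The graph $B$ is a forest.*

*Proof.* Suppose that $p_0C_1p_1C_2\cdots p_{t-1}C_tp_0$ is a cycle, where $t\ge2$. For $i=2,\dots,t$ in turn, take a piece of $C_i$ spanning $p_{i-1}$ and grow $C_i$ from it. This builds $R=C_2\cup\dots\cup C_t$ from the empty set in steps of one or two edges. By (G), every nonempty stage is a tight set spanning $p_1$.

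The sets $C_1$ and $R$ share the vertices of $p_0\cup p_1$, of which there are at least three. So $|C_1|+|R|>k$ by (G). Since $|C_1|<k$, some nonempty stage $S$ has $|C_1|+|S|\in\{k,k+1\}$. The set $C_1\cup S$ is tight, so
$$|C_1|+|S|=k+1.$$

We cannot have $|C_1|=1$, as then $|S|=k$. Suppose that $p_1$ is spanned by a piece properly contained in $C_1$. Grow $C_1$ from that piece, stop one edge short, and add $S$. This gives a tight set of $k$ edges, which is impossible.

Hence $C_1$ is a diamond with tips $p_1$. Traversing the cycle in the other direction shows that $C_1$ is a diamond with tips $p_0$. But $p_0\ne p_1$. ∎

Let $c$ be the number of components of $G$, let $K$ be the number of trees of $B$, and let $u$ be the number of pairs not covered by $G$. Different components cover disjoint sets of pairs, so Lemma 2 gives
$$\binom n2=2m+c+u. \tag{1}$$
The forest $B$ has at least $3m$ edges and at most $\binom n2+c$ nodes, so
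$$\binom n2\ge3m-c+K. \tag{2}$$
Adding (1) and (2) gives $5m\le n(n-1)$. By Lemma 1, $f_k(n)\le n^2/5+O(1)$. This proves the upper bound in Theorem A.

## 4. The lower bound for nine edges

We use the case $r=3$, $t=2$ of [6, Theorem 3.1].

**Packing theorem.** *Let $F$ be a nonempty $k$-sparse 3-graph. Let $J$ be the set of pairs spanned by some tight subset of $F$ with at most $k/2$ edges. Then*
$$\liminf_{n\to\infty}\frac{f_k(n)}{n^2}\ge\frac{|F|}{2|J|}.$$

Fix $s\ge1$, and put $d=\frac12\binom{2s}{s}$ and $q=4d^2$. A *word* is a function $w:[2s]\to[q]$. A *half* is a function $I\to[q]$, where $I\subseteq[2s]$ and $|I|=s$.

The vertices of $F$ are all the halves, together with two *apexes* $x_w,y_w$ for each word $w$. For each word $w$ and each of the $d$ partitions $\{I,\bar I\}$ of $[2s]$ into two $s$-sets, $F$ contains the diamond
$$\{w|_I,\ w|_{\bar I},\ x_w\},\qquad\{w|_I,\ w|_{\bar I},\ y_w\}.$$
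We call $\{I,\bar I\}$ the *type* of these two edges. Thus $|F|=2dq^{2s}$.

**Lemma 4.** *The 3-graph $F$ is 9-sparse. In a tight set of at most four edges, all edges come from one word.*

*Proof.* Let $S\subseteq F$ with $1\le|S|\le9$. Let $h_1\ge h_2\ge\dots\ge1$ be the numbers of its edges of the types that occur. Let $v_i$ be the number of halves used by the edges of the $i$th type.

The pairs $\{w|_I,w|_{\bar I}\}$ of one type form a bipartite graph. Each such pair determines $w$, so it lies in only two edges. Therefore
$$v_i\ge2,\qquad v_i\ge3\ \text{ if }h_i\ge3,\qquad v_i\ge4\ \text{ if }h_i\ge5.$$
Edges of the same type have different apexes, so $S$ uses $a\ge h_1$ apexes. Edges of different types share no half, so
$$v(S)-|S|=(a-h_1)+v_1+\sum_{i\ge2}(v_i-h_i). \tag{3}$$

If two types have at least four edges each, then $(h_i)$ is $(4,4)$, $(5,4)$ or $(4,4,1)$. In these cases (3) is at least $2$, $3$ or $3$ respectively, as required.

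Otherwise all terms of (3) are nonnegative, so (3) is at least $v_1\ge2$. Equality forces $a=h_1\le2$ and $v_i=h_i$ for all $i\ge2$. Then either $S$ is a single edge, or $a=h_i=v_i=2$ for all $i$. In the latter case $S$ is a union of diamonds from one word, and in particular $|S|\ne9$. ∎

Apply the packing theorem with $k=9$. By Lemma 4, every pair in $J$ lies among the apexes and halves of one word.

For each word, there are $4d+1$ such pairs containing an apex and $d$ pairs of complementary halves. Every other pair is $\{w|_I,w|_{I'}\}$ with $I\cup I'\ne[2s]$. It is determined by $I$, $I'$ and at most $2s-1$ letters. So there are at most $4d^2q^{2s-1}=q^{2s}$ of these pairs over all words.

Hence $|J|\le(5d+2)q^{2s}$, and
$$\liminf_{n\to\infty}\frac{f_9(n)}{n^2}\ge\frac d{5d+2}.$$
Letting $s\to\infty$ completes the proof of Theorem A. ∎

## 5. Eight edges

We return to the notation of Section 3, with $k=8$. We will prove that
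$$u\ge c-2K. \tag{4}$$
Given (4), equation (1) yields $\binom n2\ge2m+2c-2K$. Adding twice (2) gives
$$3\binom n2\ge8m.$$
So $m\le3n^2/16$, and Theorem B follows from Lemma 1.

**Clusters.** A *cluster* is the union of the components in one tree of $B$. Let $c_T$ be the number of components in a cluster $T$. Call $T$ *large* if $c_T\ge3$.

Every nonempty proper subset $S$ of a cluster $T$ has an *extension*: a piece $Z\subseteq T\setminus S$ that spans a pair claimed by $S$. Indeed, if some component lies only partly in $S$, take an edge outside $S$ adjacent to an edge of $S$. Otherwise $S$ is a union of components. Since the tree is connected, another component of $T$ then claims a pair claimed by $S$.

**Links.** A *link* is a set of edges of one of the forms
$$\{abx,\ aby,\ xyz\}\qquad\text{or}\qquad\{abx,\ aby,\ zz'x,\ zz'y\},$$
where different symbols denote different vertices, and the first two edges lie in a different component from the rest. A link lies in one cluster and meets exactly two components.

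The *diagonals* of a link are the pairs that it spans but does not claim. These are $az,bz$ in the first form and $az,bz,az',bz'$ in the second. A link is tight, and its only proper tight subsets are pieces. So no proper tight subset of a link spans one of its diagonals.

Suppose that two components claim the same pair. At most one of them covers it. Take from each a smallest piece spanning the pair. By (G), these two pieces form a link. It follows that every cluster $T$ contains at least $c_T-1$ links.

**Lemma 5.** *Every link $X$ in a cluster $T$ is contained in a tight set $Y\subseteq T$ that has $\min\{|T|,7\}$ edges and covers no diagonal of $X$.*

*Proof.* Start with $S=X$, and add extensions as long as $|S|\le6$ and $S\ne T$. All the sets obtained are tight, so none has eight edges. The process therefore ends at a set $Y$ of the stated size.

It suffices to show that adding an extension $Z$ to $S$ claims no new pair inside $V(S)$. By (G), $V(S)\cap V(Z)$ is a single pair $r$, which $S$ already claims. A piece inside $Z$ meets $V(S)$ only within $r$. A diamond $\{e,f\}$ with $e\in S$ and $f\in Z$ has $e\cap f=r$, so it meets $V(S)$ exactly in $e$. Neither kind of piece claims a new pair inside $V(S)$. ∎

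**Lemma 6.** *Let $X\ne X'$ be links, each in a large cluster, with a common diagonal $p$. Then they are edge-disjoint and have different sizes.*

*Proof.* Suppose that $X\cap X'\ne\emptyset$. Applying sparseness to $X\cup X'$ and to $X\cap X'$ gives
$$|V(X)\cap V(X')|=v(X)+v(X')-v(X\cup X')\le|X\cap X'|+2\le v(X\cap X').$$
Since $V(X\cap X')\subseteq V(X)\cap V(X')$, equality holds throughout. So $X\cap X'$ is tight and spans $p$. This forces $X=X\cap X'=X'$, a contradiction.

Thus the links are edge-disjoint. By (G), $W=X\cup X'$ is tight and $V(X)\cap V(X')=p$. In particular, the links cannot both have four edges.

Suppose that both have three edges. Since its cluster is large, $X$ has an extension $Z$, spanning a pair $r$ claimed by $X$. As $r\ne p$, some vertex of $r$ lies outside $V(X')$. Hence $Z\not\subseteq X'$.

If $Z$ were a diamond with one edge in $X'$, then its fourth vertex would be that vertex of $r$. Its other edge would then lie inside $V(W)$ without belonging to $W$, contrary to (G). So $Z$ is edge-disjoint from $W$, and $W\cup Z$ is tight. Since $|W|=6$, the piece $Z$ is a single edge. By (G), it meets $V(W)$ exactly in $r$.

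Symmetrically, some edge outside $W$ meets $V(W)$ exactly in a pair $r'\subseteq V(X')$. Since $r\ne r'$, these two edges are different. Adding both to $W$ gives a tight set of eight edges, a contradiction. ∎

**Proof of (4).** A *flag* of a large cluster $T$ is a pair $(X,p)$, where $X\subseteq T$ is a link and $p$ is a diagonal of $X$. The cluster $T$ has at least $2(c_T-1)$ flags. We claim that $G$ covers the diagonal of at most two of them.

Suppose first that $|T|\ge7$. Let $(X,p)$ be a flag, and take the seven-edge set $Y$ from Lemma 5. An edge covering $p$ would lie outside $Y$ and would extend it to a tight set of eight edges. So no diagonal is covered.

Suppose now that $|T|\le6$. We have $|T|\ge5$. Otherwise the components of $T$ would be one diamond and two single edges. Since $T$ contains two links, both single edges would contain the tips of the diamond, and so they would be adjacent.

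By Lemma 5, $T$ is tight and covers no diagonal of any of its links. Different flags of $T$ have different diagonals, because by Lemma 6 two links with a common diagonal have seven edges between them. By (G), an edge outside $T$ covers at most one pair inside $V(T)$. So three flags with covered diagonals would give three different edges outside $T$, each with two vertices in $V(T)$. Adding $8-|T|\le3$ of these edges to $T$ would give a tight set of eight edges. This proves the claim.

Each large cluster $T$ therefore has at least $2(c_T-2)$ flags with an uncovered diagonal. Links have only two possible sizes, so by Lemma 6 each pair occurs in at most two flags over all large clusters. Hence
$$u\ \ge\sum_{T\text{ large}}(c_T-2)\ \ge\ \sum_{\text{all }T}(c_T-2)\ =\ c-2K.$$
This proves (4), and with it Theorem B. ∎

## References

[1] L. Bodnár, O. Pikhurko, S. Sun, Y. Wang and J. Zeng, *The quadratic Brown–Erdős–Sós problem for 3-uniform hypergraphs with 8 and 9 edges*, arXiv:2610.03323.

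[2] W. G. Brown, P. Erdős and V. T. Sós, *Some extremal problems on r-graphs*, in: New Directions in the Theory of Graphs, Academic Press, 1973, 53–63.

[3] T.-W. Chao, X. Huang and H. Liu, *Asymptotics of the Brown–Erdős–Sós problem at integer exponents*, arXiv:2609.38115.

[4] M. Delcourt and L. Postle, *The limit in the (k+2,k)-problem of Brown, Erdős and Sós exists for all k ≥ 2*, Proc. Amer. Math. Soc. 152 (2024); arXiv:2210.01105.

[5] S. Glock, *Triple systems with no three triples spanning at most five points*, Bull. Lond. Math. Soc. 51 (2019), 230–236.

[6] S. Glock, F. Joos, J. Kim, M. Kühn, L. Lichev and O. Pikhurko, *On the (6,4)-problem of Brown, Erdős, and Sós*, Proc. Amer. Math. Soc. Ser. B 11 (2024), 173–186.

[7] S. Glock, J. Kim, L. Lichev, O. Pikhurko and S. Sun, *On the (k+2,k)-problem of Brown, Erdős, and Sós for k = 5, 6, 7*, Canad. J. Math. (published online 2025); arXiv:2403.04474.

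[8] O. Pikhurko and S. Sun, *On the quadratic 8-edge case of the Brown–Erdős–Sós problem*, arXiv:2506.01739.
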